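\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{conven}[thm]{Convention}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\alk}{alk}
\DeclareMathOperator{\Indet}{Indet}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\cs}{\mathcal S}
\newcommand{\sky}{\mathfrak S}
\newcommand{\disc}{\mathfrak D}

\begin{document}
\title{Linking of skies and the space of causal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
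\keywords{affine linking number, sky, causality, intersection number,
globally hyperbolic space-time, causal geodesic}

\begin{abstract}
Chernov and Rudyak attached an affine linking number $\alk$ to the skies of
two events in a globally hyperbolic space-time and found its group of values.
They proved that $\alk$ detects causality if this group is $\Z$ and the metric
is conformal to one with nonnegative timelike sectional curvatures. We give a
short proof of these results.

The space of null geodesics is the boundary of the space of causal geodesics,
and the sky of an event bounds the disc of all causal geodesics through that
event. We show that $\alk$ is the intersection number of two such discs. The
discs meet exactly when the events are causally related, and the curvature
condition makes all the intersections transverse and of one sign. So, up to
sign, $\alk$ is then the number of timelike geodesics through both events.
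\end{abstract}

\maketitle

\section{Preliminaries}\label{s:prelim}

Manifolds and metrics are of class $C^\infty$, and Lorentz metrics have
signature $(-,+,\dots,+)$. Boundaries are oriented by putting the outward
normal first, and disc bundles by putting the base before the fiber.

\begin{defin}
(a) A vector or a curve is \emph{causal} if it is everywhere timelike or null.
Two events, i.e.\ points of a space-time, are \emph{causally related} if they
coincide or if a future directed causal curve leads from one of them to the
other.

(b) By a \emph{Cauchy surface} we mean a smooth spacelike hypersurface that
each inextendible causal curve meets exactly once.

(c) Let $v$ be a unit timelike vector and $w\ne0$ a vector orthogonal to $v$.
The \emph{timelike sectional curvature} of the plane they span is
$-g(R(w,v)v,w)/g(w,w)$. The sign of $R$ is such that the Jacobi equation reads
$J''+R(J,\dot\gamma)\dot\gamma=0$. A geodesic has \emph{no conjugate points}
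if no nonzero Jacobi field along it vanishes twice.
\end{defin}

\begin{conven}
Everywhere below $(X^{m+1},g)$, $m>1$, is a connected, oriented, time-oriented
globally hyperbolic space-time, and $M$ is a Cauchy surface in it. A frame of
a spacelike hyperplane is called positive if it becomes a positive frame of
$X$ when a future timelike vector is appended. This orients $M$. Causal
geodesics are inextendible, future directed, and taken up to
reparameterization.
\end{conven}

We quote two general facts about such space-times.

\begin{thm}[Bernal--S\'anchez {\cite[Theorem 1.1]{BS1}, \cite[Theorem 1.2]{BS2}}]
\label{t:split}
One can identify $X$ with $M\times\R$ by a diffeomorphism so that
$M=M\times0$, every level $M\times t$ is a Cauchy surface, and every line
$u\times\R$ is timelike and future directed. In particular $M$ is connected,
and $dt>0$ on future causal vectors.
\end{thm}

\begin{thm}[Avez--Seifert, see {\cite[Proposition 6.7.1]{HE}}]\label{t:AS}
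Any two causally related events lie on a common causal geodesic.
\end{thm}

\begin{con}[the space of causal geodesics]\label{c:space}
Let $P_x$ be the set of future causal rays in $T_xX$. If $n\in T_xX$ is a
future unit timelike vector, then $v\mapsto\R^+(v+n)$ identifies the closed
unit disc of $n^\perp$ with $P_x$, and its boundary with the null rays. Thus
the sets $P_x$ form an oriented $m$-disc bundle $P\to X$. Put
\[
\CC=P|_M,\qquad \NN=\partial\CC .
\]
Taking $n$ normal to $M$, we see that $\CC$ is the unit disc bundle of $TM$
and that $\NN=STM\cong ST^*M$. A causal geodesic is determined by its tangent
ray at the point where it crosses $M$. So \emph{$\CC$ is the space of causal
geodesics, and its boundary $\NN$ is the space of null geodesics.}

Let $\disc_x\subset\CC$ be the set of causal geodesics through $x$. The
\emph{sky} of $x$ is $\sky_x=\disc_x\cap\NN$.
\end{con}

\begin{lem}\label{l:discs}
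Each $\disc_x$ is an embedded oriented $m$-disc with boundary $\sky_x$. It
depends smoothly on $x$, and for $x\in M$ it is the positively oriented fiber
of $\CC$ over $x$. The oriented manifold $\CC$ and the oriented discs
$\disc_x$ do not depend on the choice of $M$.
\end{lem}

\begin{proof}
Parameterize the causal geodesics by the coordinate $t$ of
Theorem~\ref{t:split}. Their tangent rays run along the trajectories of a
smooth vector field $Z$ on $P$, which is tangent to $\partial P$ and projects
to nonzero future causal vectors. Every level of $t$ is a Cauchy surface, so
the flow of $Z$ gives a diffeomorphism $\CC\times\R\to P$. Let $q:P\to\CC$ be
the resulting projection. Then $\disc_x=q(P_x)$. The map $q|_{P_x}$ is an
immersion because $Z$ is not tangent to $P_x$, and it is injective because a
causal geodesic passes through $x$ at most once. This gives all the claims but
the last.

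If $M'$ is another Cauchy surface, then $\CC'=P|_{M'}$ meets each trajectory
once and transversally. Hence $q:\CC'\to\CC$ is a diffeomorphism, and it
matches the oriented discs. A positive frame of either $\CC$ or $\CC'$,
followed by $Z$, gives $(-1)^m$ times the orientation of $P$. So this
diffeomorphism preserves orientation.
\end{proof}

\begin{defin}[links]
Let $\cs$ be the space of smooth maps $S^{m-1}\to\NN$ homotopic to a
positively oriented fiber. A \emph{link} is a pair $(f_1,f_2)\in\cs\times\cs$
with disjoint images, and a \emph{link homotopy} is a path of links. A link is
\emph{trivial} if it is isotopic to a pair of distinct positively oriented
fibers.
\end{defin}

Moving $x$ along a path to $M$ shows that $\sky_x\in\cs$. So
$(\sky_x,\sky_y)$ is a link whenever $x$ and $y$ are not on a common null
geodesic.

\begin{defin}[crossing number]\label{d:crossing}
Let $\lambda(\tau)=(f_1^\tau,f_2^\tau)$, $\tau\in[0,1]$, be a smooth path in
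$\cs\times\cs$ whose ends are links. Its \emph{crossing number}
$c(\lambda)\in\Z$ is the intersection number in $[0,1]\times\NN$ of the two
\emph{traces} $(\tau,s)\mapsto(\tau,f_i^\tau(s))$, $i=1,2$.
\end{defin}

For generic $\lambda$ this is the number of passages of one component through
the other, counted with signs. If $\mathfrak r_i$ is a positive tangent frame
of the $i$-th component at such a passage, then the sign is that of the frame
$\{\partial_\tau+\dot f_1,\mathfrak r_1,\partial_\tau+\dot f_2,\mathfrak
r_2\}$, or equivalently that of the frame $\{\mathfrak r_1,\dot f_2-\dot
f_1,\mathfrak r_2\}$ of $\NN$. This is the sign rule of
\cite[Section~4]{CR}. (Orienting $\NN$ the other way would only change the
overall sign of $c$ and of $\alk$.)

\begin{defin}[the group $\A(M)$]\label{d:A}
If $M$ is closed, let $\im\deg\subset\Z$ be the group of degrees of maps
$S^m\to M$, and put
\[
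\Indet=\{k\in\im\deg \mid k\,\chi(M)=0\}.
\]
If $M$ is not closed, put $\Indet=\im\deg=0$. In both cases
$\A(M)=\Z/\Indet$. This group depends only on the homotopy type of $M$, which
is that of $X$.
\end{defin}

\section{Introduction and Results}\label{s:intro}

The study of causality by means of links of skies goes back to
Low~\cite{Low0}, who saw that causally unrelated events have trivially linked
skies. For planar Cauchy surfaces he computed a linking number of skies as the
winding number of a wave front, see \cite[Section~3]{NT}. In general skies are
not null-homologous, so the usual linking number is not available. Chernov and
Rudyak replaced it by their affine linking number~\cite{CRGT} and obtained the
following two theorems. (We cite \cite{CR} by the numbering of the version
dated March 27, 2007.)

\begin{thm}[{\cite[Theorems 2.2 and 5.10]{CR}}; see Sections~\ref{s:alk}
and~\ref{s:group}]\label{t:alk}
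\leavevmode
\begin{enumerate}
\item There is exactly one $\A(M)$-valued function $\alk$ on links that is
zero on pairs of distinct positively oriented fibers and satisfies
\begin{equation}\label{e:jump}
\alk(\lambda(1))-\alk(\lambda(0))=c(\lambda)\bmod\Indet
\end{equation}
for all paths $\lambda$ as in Definition~\ref{d:crossing}. In particular,
$\alk$ is invariant under link homotopy.
\item The value $\alk(\sky_x,\sky_y)$ is independent of the Cauchy surface,
and it is zero for causally unrelated events $x,y$.
\item If $M$ is an odd-dimensional rational homology sphere, then
$\A(M)=\Z/\im\deg$. Unless $M$ is such a sphere with finite fundamental group,
$\A(M)=\Z$.
\item $\A(M)=0$ exactly when $M$ is an odd-dimensional homotopy sphere.
\end{enumerate}
\end{thm}

The two properties in (1) are the ones that characterize $\alk$ in \cite{CR},
so the invariant built below is theirs.

\begin{thm}[{\cite[Theorems 2.4 and 7.5]{CR}}; see
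Section~\ref{s:causality}]\label{t:main}
Suppose that $\A(M)=\Z$ and that some metric $\widehat g$ conformal to $g$ has
nonnegative timelike sectional curvatures. For events $x,y$ that are not on a
common null geodesic, the following are equivalent:
\begin{enumerate}
\item $x$ and $y$ are causally related;
\item $\alk(\sky_x,\sky_y)\neq0$;
\item the link $(\sky_x,\sky_y)$ is nontrivial.
\end{enumerate}
\end{thm}

\medskip
{\bf Our aim is a simpler proof of both theorems.} The linking number of two
knots in $S^3$ is the intersection number of surfaces that they bound in the
$4$-ball, see \cite[Chapter~5]{Rolfsen}. We apply this classical idea with
$\CC$ in the role of the ball. Skies come with their own bounding discs, and
we obtain the formula
\begin{equation}\label{e:main}
\alk(\sky_x,\sky_y)=\disc_x\bullet\disc_y \bmod\Indet ,
\end{equation}
where $\bullet$ is the intersection number. The points of
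$\disc_x\cap\disc_y$ are the causal geodesics through both events, so the
relation to causality is visible in the formula itself. It also yields the
value of $\alk$ in Theorem~\ref{t:main}.

\begin{thm}[see Section~\ref{s:causality}]\label{t:count}
Suppose that the timelike geodesics of $(X,g)$ have no conjugate points, and
that $x,y$ are not on a common null geodesic. Then the number $n(x,y)$ of
timelike geodesics through both $x$ and $y$ is finite, and
$\alk(\sky_x,\sky_y)=\pm n(x,y)\bmod\Indet$.
\end{thm}

\medskip
{\bf Relation to earlier work.} In \cite{CR} the existence of $\alk$ is
deduced from the general theory of \cite{CRGT}. This involves a pairing on the
bordism groups of mapping spaces, the components of a space of singular links,
and an obstruction-theoretic computation of the indeterminacy. Here
Lemmas~\ref{l:collar} and~\ref{l:indep} take the place of all that. The proof
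of Theorem~\ref{t:main} in \cite{CR} follows a wave front as it moves in $M$,
uses the Legendrian property to show that it sweeps out an immersion, and
shows that it passes over a suitable point. We need neither wave fronts nor
contact geometry.

Several ingredients are known, and we reprove them only for completeness:
Proposition~\ref{p:unlinked}, the degree argument of Lemma~\ref{l:degree}, and
the Cartan--Hadamard argument of Lemma~\ref{l:convex}. The idea that the
absence of conjugate points prevents signs from cancelling is taken from
\cite{CR}, where it is applied to null geodesics. The space of causal
geodesics was studied by Low~\cite{Low90}, and the null geodesics appear as
the boundary of the timelike ones in the work of Khesin and
Tabachnikov~\cite[Section~2]{KT}. We do not know of an earlier appearance of
\eqref{e:main} or of Theorem~\ref{t:count}.

Chernov and Nemirovski~\cite{CN} later showed that Legendrian linking detects
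causality, with no curvature assumption, when $M$ is covered by an open subset
of $\R^m$. For $m=2$ they obtained the same for smooth linking. These results
do not give the nonvanishing of $\alk$. The application of $\alk$ to
gravitational lensing by Chernov and Maguire~\cite{CM} rests on the arguments
of \cite{CR}.

Theorem 5.10 of \cite{CR} also states that $\alk$ is universal among
invariants of order $\le1$. We do not use this, but we prove it in
Appendix~\ref{s:universal}. The results of \cite{CR} on null cones, dangerous
tangencies, refocussing and isotopy through skies are not treated here.

\section{Skies of causally unrelated events}\label{s:unrelated}

The next fact is due to Low~\cite{Low0}. We give the usual proof, cf.\
\cite[Section~12]{CR} and \cite[Sections~3 and~4]{CN}.

\begin{prop}\label{p:unlinked}
The skies of causally unrelated events form a trivial link.
\end{prop}

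\begin{proof}
Use Theorem~\ref{t:split} to write the events as $x=(u,a)$ and $y=(v,b)$, say
with $a\le b$. Since the lines $u\times\R$ are timelike, $u\ne v$. Let
$t\in[a,b]$. There is no future directed causal curve from $x$ to $(v,t)$,
because it could be continued to $y$. There is none from $(v,t)$ to $x$,
because $t\ge a$. So we may slide $y$ to $(v,a)$, and then slide both events
simultaneously to the level $0$, without ever making them causally related.
Their skies stay disjoint, and by Lemma~\ref{l:discs} they undergo an isotopy
that ends with the fibers over $u$ and $v$.
\end{proof}

\section{The $\alk$ invariant as an intersection number}\label{s:alk}

By a \emph{disc} in $\CC$ we mean a continuous map $A:D^m\to\CC$ with
$A^{-1}(\NN)=S^{m-1}$. Two discs $A_1,A_2$ with disjoint boundaries meet in a
compact subset of $\Int\CC$, so their intersection number $A_1\bullet A_2$ is
defined. We use the same symbol for the intersection pairing
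$H_m(\CC)\otimes H_m(\CC,\NN)\to\Z$.

\begin{defin}
Let $F\in H_m(\CC,\NN)$ be the class of a positively oriented fiber of
$\CC\to M$. A \emph{filling} of $f\in\cs$ is a disc that has boundary $f$ and
represents $F$.
\end{defin}

\begin{lem}\label{l:collar}
Every $f\in\cs$ has a filling. If $\lambda$ is a path as in
Definition~\ref{d:crossing} and $A_1,A_2$ fill the components of $\lambda(0)$,
then the components of $\lambda(1)$ have fillings $A_1',A_2'$ with
\[
A_1'\bullet A_2'=A_1\bullet A_2+c(\lambda).
\]
\end{lem}

\begin{proof}
Let $A$ be a filling of $f^0$ and let $f^\tau$ be a homotopy. View
$\CC\cup([0,1]\times\NN)$ as the bundle of discs of radius $2$ in $TM$. Attach
the trace of $f^\tau$ to $A$, and rescale the fibers by $1/2$. The result is a
disc $A'$ in $\CC$ with boundary $f^1$. Stopping the trace at time $\tau$ and
rescaling by $1/(1+\tau)$ gives a homotopy of discs from $A$ to $A'$. Hence
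$A'$ is a filling. Starting with a fiber, we obtain a filling of any
$f\in\cs$.

Now apply this construction to both components of $\lambda$. Before rescaling,
the two discs have intersection number $A_1\bullet A_2$ in $\CC$ and
$c(\lambda)$ in the collar $[0,1]\times\NN$.
\end{proof}

\begin{lem}\label{l:indep}
If $A_1,A_2$ fill the components of a link, then the class of
$A_1\bullet A_2$ in $\A(M)$ depends only on the link.
\end{lem}

\begin{proof}
Since $A_1\bullet A_2=(-1)^mA_2\bullet A_1$, it is enough to replace $A_1$ by
another filling $A_1'$. The discs $A_1'$ and $-A_1$ glue to a map
$\Sigma:S^m\to\CC$, and
\[
A_1'\bullet A_2-A_1\bullet A_2=[\Sigma]\bullet F .
\]
If $M$ is not closed, then $H_m(\CC)=H_m(M)=0$ and we are done. Otherwise
$[\Sigma]=k[M]$, where $[M]$ is the class of the zero section and
$k\in\im\deg$ is the degree of the projection of $\Sigma$ to $M$. Thus
$[\Sigma]\bullet F=k$. The image of $[\Sigma]$ in $H_m(\CC,\NN)$ is $F-F=0$,
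and therefore
\[
0=[M]\bullet[\Sigma]=k\,[M]\bullet[M]=k\,\chi(M).
\]
So $k\in\Indet$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alk}(1),(2) and of formula \eqref{e:main}]
Put $\alk(f_1,f_2)=A_1\bullet A_2\bmod\Indet$, where $A_i$ is any filling of
$f_i$. By the two lemmas this is well defined and satisfies \eqref{e:jump}. It
is zero on a pair of distinct fibers of $\NN$, since they are filled by
disjoint fibers of $\CC$. Uniqueness holds because every link is joined to
such a pair by a path in $\cs\times\cs$.

Moving $x$ along a path to $M$ deforms $\disc_x$ to a fiber, by
Lemma~\ref{l:discs}. So $\disc_x$ is a filling of $\sky_x$, which is
\eqref{e:main}. By the same lemma $\disc_x\bullet\disc_y$ does not depend on
$M$. If $x$ and $y$ are causally unrelated, then no causal geodesic contains
both, so $\disc_x\cap\disc_y=\emptyset$ and $\alk(\sky_x,\sky_y)=0$.
\end{proof}

\section{The group $\A(M)$}\label{s:group}

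The following standard argument is also the one used in
\cite[Section~5]{CR}.

\begin{lem}\label{l:degree}
Let $M$ be closed and let $f:S^m\to M$ have degree $k\ne0$. Then $\pi_1(M)$ is
finite of order dividing $k$, and $kH_i(M)=0$ for $0<i<m$.
\end{lem}

\begin{proof}
Since $m>1$, the map $f$ lifts to the universal cover $\widetilde M$. Hence
$H_m(\widetilde M)\neq0$, so $\widetilde M$ is compact, and the number of
sheets divides $k$. By Poincar\'e duality any $z\in H_i(M)$ equals
$\alpha\cap[M]$ for some $\alpha\in H^{m-i}(M)$. For $0<i<m$ we have
$f^*\alpha=0$, whence $kz=f_*(f^*\alpha\cap[S^m])=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alk}(3),(4)]
A closed odd-dimensional $M$ has $\chi(M)=0$, so $\Indet=\im\deg$. In
particular $\A(M)=0$ for odd-dimensional homotopy spheres.

If $\Indet$ contains some $k\ne0$, then by Lemma~\ref{l:degree} the manifold
$M$ is a rational homology sphere with finite $\pi_1(M)$. Moreover
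$0=\chi(M)=1+(-1)^m$, so $m$ is odd. If $\A(M)=0$, we may take $k=1$. Then $M$
is a simply connected integral homology sphere, and hence a homotopy sphere.
\end{proof}

\section{Timelike geodesics, $\alk$, and causality}\label{s:causality}

{\it In this section a timelike geodesic $\gamma$ is parameterized with unit
speed and with $\gamma(0)\in M$.}

\begin{lem}\label{l:transverse}
If a timelike geodesic $\gamma$ has no conjugate points and $a\neq b$, then
$\disc_{\gamma(a)}$ and $\disc_{\gamma(b)}$ are transverse at the point
$\gamma\in\CC$.
\end{lem}

\begin{proof}
The discs have complementary dimensions, so we must show that a vector
$w\in T_\gamma\CC$ tangent to both of them is zero. A curve $\gamma_s$ in
$\CC$ with initial velocity $w$ is a variation of $\gamma$ through geodesics.
Its Jacobi field $J$ depends only on $w$, and $w$ is determined by $J(0)$ and
$J'(0)$.

We may choose the curve inside $\disc_{\gamma(a)}$. Then
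$\gamma_s(a(s))=\gamma(a)$ for a smooth function $a(s)$ with $a(0)=a$, and
differentiation shows that $J(a)$ is a multiple of $\dot\gamma(a)$. The same
holds at $b$. So the component of $J$ orthogonal to $\dot\gamma$ is a Jacobi
field that vanishes twice, and hence it is zero. Thus $J=\varphi\dot\gamma$
for some function $\varphi$. All the $\gamma_s$ have unit speed, so
$\varphi'=-g(J',\dot\gamma)=0$. Also $J(0)$ is tangent to $M$, so
$\varphi(0)=0$. Therefore $J=0$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Consider all triples $(\gamma,p_1,p_2)$ in which $\gamma$ is a timelike
geodesic and the event $p_1$ precedes the event $p_2$ on $\gamma$. Recording
the levels $t_1,t_2$ of $p_1,p_2$ identifies the space of these triples with
the connected space $\Int\CC\times\{(t_1,t_2)\mid t_1<t_2\}$. By
Lemma~\ref{l:transverse} the discs $\disc_{p_1}$ and $\disc_{p_2}$ meet
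transversally at $\gamma$. By Lemma~\ref{l:discs} the sign of this
intersection point is a continuous function of the triple. So it is a constant
$\varepsilon=\pm1$.

Interchanging $x$ and $y$ affects only the sign of $\disc_x\bullet\disc_y$, so
assume that $t(x)\le t(y)$. The compact discs $\disc_x$ and $\disc_y$ meet
exactly at the timelike geodesics through both events, and $x$ precedes $y$ on
each of them. These intersections are transverse, hence finite in number, and
each has sign $\varepsilon$. Thus $\disc_x\bullet\disc_y=\varepsilon\,n(x,y)$,
and it remains to apply \eqref{e:main}.
\end{proof}

\begin{lem}[cf.\ {\cite[Proposition 11.13]{BEE}}]\label{l:convex}
If the timelike sectional curvatures of $g$ are nonnegative, then timelike
geodesics have no conjugate points.
\end{lem}

\begin{proof}
Let a Jacobi field $J$ along $\gamma$ vanish at $a$ and at $b>a$. The function
$g(J,\dot\gamma)$ is affine, so it is zero. Hence $J$ and $J'$ lie in
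$\dot\gamma^\perp$, where $g$ is positive definite. The function
$h=g(J,J)\ge0$ satisfies
\[
\tfrac12h''=g(J',J')-g(R(J,\dot\gamma)\dot\gamma,J)\ge0 .
\]
Being convex and zero at $a$ and $b$, it vanishes on $[a,b]$. So $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:alk}(1) gives $(2)\Rightarrow(3)$, and
Proposition~\ref{p:unlinked} gives $(3)\Rightarrow(1)$.

We prove $(1)\Rightarrow(2)$. A conformal change of the metric preserves
causal curves, Cauchy surfaces, and unparameterized null geodesics
\cite[Lemma 9.17]{BEE}. So it preserves causal relations and the link
$(\sky_x,\sky_y)$, and we may assume that $g=\widehat g$. By
Theorem~\ref{t:AS} some causal geodesic contains $x$ and $y$. It is not null,
so $n(x,y)\ge1$. By Lemma~\ref{l:convex} and Theorem~\ref{t:count},
\[
\alk(\sky_x,\sky_y)=\pm n(x,y)\ne0\in\Z=\A(M). \qedhere
\]
\end{proof}

\section{An example}

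\begin{ex}
Let $(M,\overline g)$ be a complete connected oriented Riemannian manifold of
nonpositive sectional curvature, and let $X=M\times\R$ with the metric
$\overline g-dt^2$. The timelike sectional curvatures of $X$ are nonnegative,
and $\A(M)=\Z$ because $M$ is covered by $\R^m$. The timelike geodesics of $X$
are the graphs of the geodesics of $M$ of speed less than $1$, including the
constant ones. Let $x=(u,0)$ and $y=(v,T)$, $T>0$, have disjoint skies. By
Theorem~\ref{t:count}, $|\alk(\sky_x,\sky_y)|$ is the number of geodesic arcs
from $u$ to $v$ of length less than $T$. For the flat torus $\R^m/\Z^m$ this
is the number of points of $v-u+\Z^m$ in the open ball of radius $T$ about the
origin.
\end{ex}

\appendix

\section{$\alk$ and invariants of order $\le1$}\label{s:universal}

Call a double point $f_1(s_1)=f_2(s_2)$ of a pair in $\cs\times\cs$
\emph{transverse} if the images of $df_1$ and $df_2$ there span a space of
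dimension $2m-2$. It has a positive and a negative resolution, according to
the sign rule after Definition~\ref{d:crossing}. Let $V$ be a link homotopy
invariant with values in an abelian group $G$. If a pair $L$ has just one
double point and it is transverse, the \emph{jump} of $V$ at $L$ is
$V(L_+)-V(L_-)$. The invariant has \emph{order $\le1$} if
$V(L_{++})-V(L_{-+})=V(L_{+-})-V(L_{--})$ for every pair $L$ with just two
double points, both transverse.

\begin{prop}[{\cite[Theorem 5.10]{CR}}]
If $V$ has order $\le1$, then $V=V_0+\phi\circ\alk$ for a constant $V_0\in G$
and a homomorphism $\phi:\A(M)\to G$.
\end{prop}

\begin{proof}
The two steps follow ideas from \cite[Sections~4 and~5]{CR}.

{\it All jumps of $V$ are equal.} Take two pairs, each with a single
transverse double point. Rotations of the spheres and isotopies of $\NN$ do
not change the jumps. So we may assume that in both pairs the double point is
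$f_1(\star)=f_2(\star)=z$, for fixed $\star\in S^{m-1}$ and $z\in\NN$. The
oriented bundle $\NN\to M$ is trivial over every loop. Hence any loop at $z$
and the fiber through $z$ both factor through a map
$S^1\times S^{m-1}\to\NN$. In $S^1\times S^{m-1}$ the action of $\pi_1$ on
$\pi_{m-1}$ is trivial, so $\pi_1(\NN,z)$ fixes the class of the fiber in
$\pi_{m-1}(\NN,z)$. Thus all based maps in $\cs$ are based homotopic, and our
two pairs are joined by a path of pairs of based maps.

Put this path in general position. The double point at $z$ stays transverse,
since the $(2m-1)\times(2m-2)$ matrices of nonmaximal rank have codimension
$2$. Other double points occur at finitely many moments, one at a time, and
are transverse. Since $V$ has order $\le1$, the jump at $z$ does not change at
these moments. So all jumps equal one element $j\in G$, and for every path
$\lambda$ as in Definition~\ref{d:crossing}
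\begin{equation}\label{e:V}
V(\lambda(1))-V(\lambda(0))=c(\lambda)\,j .
\end{equation}

{\it Every $k\in\Indet$ annihilates $j$.} If $k\neq0$, then $M$ is closed and
$\chi(M)=0$, so $\NN\to M$ has a section. Hence there is a map
$\beta:S^m\to\NN$ whose projection to $M$ has degree $k$. Start with the
constant homotopy $[0,1]\times S^{m-1}\to\NN$ of a fiber, and form its
connected sum with $\beta$ inside a small interior ball. Together with another
fiber that stays fixed, this gives a closed path $\lambda$. Its crossing
number is, up to sign, the intersection number of $\beta$ with a fiber, which
is $k$. So $kj=0$ by \eqref{e:V}.

Therefore $\phi(1)=j$ defines a homomorphism $\A(M)\to G$. By \eqref{e:jump}
and \eqref{e:V} the difference $V-\phi\circ\alk$ is constant.
\end{proof}

\end{document}
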